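\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ind}{\operatorname{ind}_m}
\newcommand{\Ft}{\tilde{\mathcal F}}
\newcommand{\ur}{\underline r}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\title[The index by deletion and contraction]{The index of transversally elliptic operators by deletion and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact abelian Lie group $G$ act on a complex vector space $M$ with list of weights $X$. De Concini, Procesi and Vergne proved that the index identifies $K^0_G(T^*_GM)$ with an explicit space $\Ft(X)$ of functions on $\hat G$. We prove their theorem by a single induction on the length of $X$. The proof uses no stratification of $M$, no structure theory of $\Ft(X)$ or of the Dahmen--Micchelli space, and no generators. Its combinatorial input is a left exact sequence that can be read off from the definition of $\Ft(X)$.
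\end{abstract}

\maketitle

\section{Introduction}

In the lectures \cite{At}, Atiyah and Singer defined the index of an operator which commutes with a compact group $G$ and is elliptic transversally to the orbits. They reduced its computation to linear actions of tori, and they described all the possible indices for the circle. The description for an arbitrary torus was found by De Concini, Procesi and Vergne \cite{DPV2}. Our aim is to give a short proof of it.

Let $G$ be a compact abelian Lie group, connected or not. Let $\Gamma$ be its character group and $V=\Gamma\otimes\RR$. For $a\in\Gamma$, let $L_a$ be the line $\CC$ with $G$ acting by $a$, and for a finite list $X$ in $\Gamma$ put $M_X=\bigoplus_{a\in X}L_a$. The covectors that vanish along the orbits form a closed set $T^*_GM_X\subset T^*M_X$. Recording the multiplicity of each character in the index gives a map
$$\ind:K^0_G(T^*_GM_X)\longrightarrow \mathcal C[\Gamma],$$
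where $\mathcal C[\Gamma]$ is the group of all functions $\Gamma\to\ZZ$.

The image is described in the following terms.
\begin{itemize}
\item For $a\in\Gamma$, set $(\nabla_af)(\gamma)=f(\gamma)-f(\gamma-a)$. For a list $A$, set $\nabla_A=\prod_{a\in A}\nabla_a$.
\item A subspace $\ur\subset V$ is \emph{rational} if it is spanned by the image of a sublist of $X$, possibly empty. The elements of $X$ with image in $\ur$ form the list $X\cap\ur$, and the others form $X\setminus\ur$.
\item $\Ft(X)$ is the set of $f\in\mathcal C[\Gamma]$ such that, for each rational $\ur$, the support of $\nabla_{X\setminus\ur}f$ lies over finitely many translates of $\ur$.
\end{itemize}

\begin{theorem}[De Concini--Procesi--Vergne]\label{main}
For every $G$ and every $X$, the map $\ind$ is an isomorphism of $R(G)$-modules from $K^0_G(T^*_GM_X)$ onto $\Ft(X)$. Moreover $K^1_G(T^*_GM_X)=0$.
\end{theorem}

The standard action of $S^1$ on $\CC$ already shows the mechanism of the proof. Here $\Ft(X)$ consists of the functions on $\ZZ$ that are constant near $+\infty$ and constant near $-\infty$. The operator $\nabla_1$ sends them to functions of finite support, which are the indices on the fixed point $0$. Its kernel consists of the constants, which are the indices on $\CC\setminus\{0\}$. In general we cut $M_X$ in the same way, according to whether one chosen coordinate vanishes.

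Let us compare with the earlier proofs. The one in \cite{DPV2} has two stages. The first treats the open set $M_X^f$ of points with finite stabilizer by removing one weight at a time, and identifies its $K$-theory with the space $DM(X)$ of Dahmen and Micchelli \cite{DM}. It relies on the surjectivity of $\nabla_a:DM(X)\to DM(X\setminus a)$, proved by constructing generators. The second stage passes from $M_X^f$ to $M_X$ along the stratification by orbit dimension. It relies on a decomposition of $\Ft(X)$ indexed by the rational subspaces, which comes from \cite{DPV1}. Paradan's later exposition \cite{Par} also develops the stratification and the generators, and treats both the generic open set and the whole space.

We remove one weight at a time from $M_X$ itself. This is possible because $\Ft(X)$ has its own deletion--contraction sequence (Lemma \ref{remove}), which becomes evident once the definition is written in terms of sublists instead of subspaces. Only left exactness is required, since the $K$-theory sequence is exact on the right. Injectivity of the index and the description of its image then come out of one diagram.

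The geometric ingredients are not new. The idea of removing a weight, and Lemmas \ref{closed} and \ref{open}, which we reprove, come from \cite{DPV2}. The $K$-theory sequence and Lemma \ref{closed} appear for general vector bundles in \cite[\S2.5]{Par}. As we recall it, \cite{Par} also uses this sequence, one line at a time, to prove injectivity and the vanishing of $K^1$, and observes for $DM(X)$ that left exactness suffices. Our contribution is Lemma \ref{remove} and the resulting direct determination of the image. We take as known only general facts of equivariant $K$-theory and three formal properties of the index, all stated in \S\ref{index}.

The proof is complete at the end of \S\ref{proof}. The last two sections are complements, obtained by the same induction. In \S\ref{gen} we check that $\Ft(X)$ agrees with the other description given in \cite{DPV2}, as the module generated by a smaller space $\mathcal F(X)$. In \S\ref{back} we recover the results of \cite{DPV2} on $M_X^f$ and the intermediate open sets.

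\section{Combinatorics}

\subsection{Notations}
The ring $R(G)=\ZZ[\Gamma]$ acts on $\mathcal C[\Gamma]$ by translations, and $1-[L_a]$ acts as $\nabla_a$. Repeated entries of a list are regarded as distinct. A list $A$ generates a subgroup $\ZZ A$ of $\Gamma$ and spans a subspace $\langle A\rangle$ of $V$.

We call $f\in\mathcal C[\Gamma]$ \emph{finite modulo $A$} if its support has finite image in $\Gamma/\ZZ A$. Such functions form an $R(G)$-submodule.

\subsection{The space $\Ft(X)$}

\begin{lemma}\label{sublists}
A function $f$ belongs to $\Ft(X)$ if and only if $\nabla_{X\setminus A}f$ is finite modulo $A$ for every sublist $A$ of $X$.
\end{lemma}

\begin{proof}
The group $\ZZ A$ has finite index in the preimage of $\langle A\rangle$ in $\Gamma$. So a function is finite modulo $A$ exactly when its support lies over finitely many translates of $\langle A\rangle$. The conditions defining $\Ft(X)$ are therefore those for the sublists $A=X\cap\ur$. They imply the condition for any $A$, because $\nabla_{X\setminus A}$ is a multiple of $\nabla_{X\setminus\langle A\rangle}$.
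\end{proof}

\subsection{Removing a vector}
Write $X=[Z,a]$. The kernel $H\subset G$ of the character $a$ has character group $\tilde\Gamma=\Gamma/\ZZ a$. For a sublist $A$ of $Z$, let $\tilde A$ be its image in $\tilde\Gamma$. Pull-back of functions gives an injection
$$\iota_a:\mathcal C[\tilde\Gamma]\to\mathcal C[\Gamma]$$
whose image is $\ker\nabla_a$.

\begin{lemma}\label{remove}
The following sequence is exact:
$$0\longrightarrow\Ft(\tilde Z)\xrightarrow{\ \iota_a\ }\Ft(X)\xrightarrow{\ \nabla_a\ }\Ft(Z).$$
\end{lemma}

\begin{proof}
The sublists of $X$ are the lists $A$ and $[A,a]$ with $A\subset Z$. By Lemma \ref{sublists}, $f\in\Ft(X)$ means that, for all $A\subset Z$,
\begin{enumerate}
\item $\nabla_{Z\setminus A}(\nabla_af)$ is finite modulo $A$, and
\item $\nabla_{Z\setminus A}f$ is finite modulo $[A,a]$.
\end{enumerate}
The conditions (1) say that $\nabla_af\in\Ft(Z)$. If $f=\iota_ah$, they hold trivially. In that case $\nabla_{Z\setminus A}f=\iota_a(\nabla_{\tilde Z\setminus\tilde A}h)$, so the conditions (2) say that $h\in\Ft(\tilde Z)$.
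\end{proof}

\section{Index theory}\label{index}

\subsection{$K$-theory}\label{Kth}
We use equivariant $K$-theory with compact supports, graded by $q\in\ZZ/2$; see \cite{Se}. An invariant closed subset and its open complement give a six-term exact sequence. For a closed subgroup $H$ and an $H$-space $Y$, we have $K^q_G(G\times_HY)=K^q_H(Y)$.

By a \emph{symbol} on a $G$-space $Y$ we mean a continuous equivariant map $\sigma:Y\to\operatorname{Hom}(E,F)$, where $E$ and $F$ are finite dimensional unitary representations. Its \emph{support} is the set where it is not invertible. The graded tensor product
$$\sigma\odot\sigma'=\begin{pmatrix}\sigma\otimes1&-1\otimes\sigma'^*\\ 1\otimes\sigma'&\sigma^*\otimes1\end{pmatrix}$$
is supported on the intersection of the two supports. Symbols and their homotopies extend from closed invariant subsets of a metric $G$-space: apply Tietze's theorem and average over $G$.

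Suppose that $Y$ is a closed invariant cone in a representation, as $T^*_GM_X$ is. Then $Y$ is equivariantly contractible, so equivariant bundles on $Y$ are products. Hence every class in $K^0_G(Y)$ is given by a symbol with compact support. Two such symbols give the same class if and only if, after adding constant isomorphisms, they are joined by a homotopy with compact support.

A unitary representation $W$ has a Bott symbol $c_W$, given by Clifford multiplication $\bigwedge^{\rm even}W\to\bigwedge^{\rm odd}W$. Its support is $\{0\}$, and $c_{W\oplus W'}=c_W\odot c_{W'}$. For any locally compact $G$-space $Y$, multiplication by $c_W$ is the Thom isomorphism $K^q_G(Y)\to K^q_G(Y\times W)$. For $W=L_a$ we write $c_a$; thus $c_a(z):\CC\to L_a$ is multiplication by $z$. For a real orthogonal representation $W$, we write $b_W$ for the Bott symbol of $T^*W=W\otimes_\RR\CC$.

\subsection{Some properties of the index map}
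Let $N$ be a compact $G$-manifold. A class $\sigma\in K^0_G(T^*_GN)$ comes from an invariant transversally elliptic operator $D$ between equivariant vector bundles on $N$. The integer $\ind(\sigma)(\gamma)$ is the multiplicity of $\gamma$ in $\ker D$ minus its multiplicity in $\ker D^*$. The map $\ind$ is $R(G)$-linear, and for a point it is the inclusion $\ZZ[\Gamma]\subset\mathcal C[\Gamma]$.

On an invariant open subset of a compact $G$-manifold, the index is defined through extension by zero. All our manifolds are of this type; in particular a representation is open in its one-point compactification, a sphere. We use the following three results of Atiyah and Singer. The first two are also reviewed in \cite[\S\S2.2--2.4]{Par}.

\smallskip
(I1) \emph{Excision} \cite[Theorem 3.7]{At}. For an equivariant open embedding $j:N'\to N$, the extension by zero $j_*:K^0_G(T^*_GN')\to K^0_G(T^*_GN)$ preserves the index.

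\smallskip
(I2) \emph{Product with the Bott symbol} \cite[Theorems 3.5 and 4.3]{At}. Let $N$ and $W$ be real orthogonal representations. Let $\alpha$ be a symbol on $T^*N$ whose support meets $T^*_GN$ in a compact set. Then the support of $\alpha\odot b_W$ meets $T^*_G(N\times W)$ in a compact set, and $\ind(\alpha\odot b_W)=\ind(\alpha)$.

\smallskip
(I3) \emph{Induction} \cite[Theorem 4.1]{At}. Let $H$ be a closed subgroup of $G$ and $N$ an $H$-manifold. Then $T^*_G(G\times_HN)=G\times_HT^*_HN$. Under the resulting isomorphism $K^0_H(T^*_HN)\cong K^0_G(T^*_G(G\times_HN))$, the function $\ind$ is pulled back by the restriction map $\hat G\to\hat H$.

\smallskip
If the identity component of $G$ acts trivially on $W$, then $T^*_G(N\times W)=T^*_GN\times T^*W$. In this case multiplication by $b_W$ is a Thom isomorphism
\begin{equation}\label{bott}
K^q_G(T^*_GN)\cong K^q_G(T^*_G(N\times W)),
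\end{equation}
and for $q=0$ it preserves the index, by (I2).

\section{Equivariant $K$-theory and the space $\Ft(X)$}\label{proof}

\subsection{The closed part and the open part}
Let $X=[Z,a]$, so that $M_X=M_Z\times L_a$. Write the points of $T^*M_X$ as $(y,z,\zeta)$, where $y\in T^*M_Z$, $z\in L_a$ is the last coordinate, and $\zeta\in L_a$ is the corresponding covector. The orbit of a point of $M_Z$ stays in $M_Z$. Hence the closed subset $\{z=0\}$ of $T^*_GM_X$ is
$$Y_0=T^*_GM_Z\times L_a .$$
Its complement is $T^*_G(M_X\setminus M_Z)$. Multiplication by $c_{-a}(\bar\zeta)$ is a Thom isomorphism $K^q_G(T^*_GM_Z)\to K^q_G(Y_0)$. Restricting to $Y_0$ and then inverting this isomorphism defines
$$\rho:K^q_G(T^*_GM_X)\to K^q_G(T^*_GM_Z).$$

\begin{lemma}\label{closed}
For $\sigma\in K^0_G(T^*_GM_X)$ we have $\ind(\rho\sigma)=\nabla_a\ind(\sigma)$.
\end{lemma}

\begin{proof}
Represent $\sigma$ by a symbol, again called $\sigma$, and represent $\rho\sigma$ by a symbol $\alpha$, which we extend to $T^*M_Z$. The symbols $\sigma$ and $\alpha(y)\odot c_{-a}(\bar\zeta)$ define the same class on the cone $Y_0$. After adding constant isomorphisms, they are joined on $Y_0$ by a homotopy with compact support. Extend it to a homotopy $h_t$ between the same two symbols on $T^*_GM_X$, with no condition on the support. Since $c_a(z)$ is invertible outside $Y_0$, the homotopy $h_t\odot c_a(z)$ has compact support. Therefore
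\begin{equation}\label{key}
[\sigma\odot c_a(z)]=[\alpha\odot c_{-a}(\bar\zeta)\odot c_a(z)]\quad\text{in }K^0_G(T^*_GM_X).
\end{equation}

The homotopy $\sigma\odot c_a(tz)$, $0\le t\le1$, shows that the left side is $(1-[L_a])[\sigma]$. Its index is $\nabla_a\ind(\sigma)$.

For the right side, the splitting $L_a\otimes_\RR\CC=L_{-a}\oplus L_a$ gives
$$b_{L_a}=c_{-a}(\overline{z-i\zeta})\odot c_a(z+i\zeta).$$
As $GL_2(\CC)$ is connected, the pair of linear forms $(z-i\zeta,\,z+i\zeta)$ can be deformed to $(\zeta,z)$ through independent pairs. This deforms $b_{L_a}$ to $c_{-a}(\bar\zeta)\odot c_a(z)$ through equivariant symbols supported at $z=\zeta=0$. So the right side of \eqref{key} is $[\alpha\odot b_{L_a}]$, and its index is $\ind(\alpha)$ by (I2).
\end{proof}

\begin{corollary}\label{range}
The map $\ind$ sends $K^0_G(T^*_GM_X)$ into $\Ft(X)$.
\end{corollary}

\begin{proof}
Let $A$ be a sublist of $X$. Apply Lemma \ref{closed} to each element of $X\setminus A$ in turn. It shows that $\nabla_{X\setminus A}\ind(\sigma)$ is the index of a class on $M_A$, hence of an operator on the sphere $M_A\cup\{\infty\}$. The common kernel of the characters in $A$ acts trivially on this sphere. It therefore acts on the sections of an equivariant bundle through finitely many characters, namely those that occur in the fibres. Its character group is $\Gamma/\ZZ A$, so the index is finite modulo $A$. Now use Lemma \ref{sublists}.
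\end{proof}

\begin{lemma}\label{open}
Suppose that $a$ has infinite order, and let $H$ be its kernel. There are isomorphisms
$$k:K^q_H(T^*_HM_{\tilde Z})\to K^q_G(T^*_G(M_X\setminus M_Z))$$
such that $\ind\circ\,k=\iota_a\circ\ind$ for $q=0$.
\end{lemma}

\begin{proof}
The group $G$ acts transitively on the unit circle of $L_a$, with stabilizer $H$. Thus $[g,(v,t)]\mapsto g\cdot(v,e^t)$ is an equivariant diffeomorphism
$$G\times_H(M_{\tilde Z}\times\RR)\to M_X\setminus M_Z .$$
Take for $k$ the isomorphism \eqref{bott}, for the group $H$ and $W=\RR$, followed by the induction isomorphism, and apply (I3).
\end{proof}

\subsection{A commutative diagram}

\begin{proof}[Proof of Theorem \ref{main}]
We argue by induction on the length of $X$, for all groups $G$ at once.

Suppose first that every element of $X$ has finite order; this includes the empty list. The only rational subspace is $0$, so $\Ft(X)=\ZZ[\Gamma]$. The identity component of $G$ acts trivially on $M_X$. By \eqref{bott}, with $N$ a point and $W=M_X$, we are reduced to $K^0_G(\mathrm{pt})=\ZZ[\Gamma]$ and $K^1_G(\mathrm{pt})=0$.

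Otherwise write $X=[Z,a]$ with $a$ of infinite order. The theorem holds for $(G,Z)$ and for $(H,\tilde Z)$. In particular $K^1_G$ vanishes on $Y_0$, by the Thom isomorphism, and on its complement, by Lemma \ref{open}. The six-term sequence gives $K^1_G(T^*_GM_X)=0$ and the exactness of the top row of
$$
\begin{CD}
0\to K^0_H(T^*_HM_{\tilde Z})@>{j_*k}>>K^0_G(T^*_GM_X)@>{\rho}>>K^0_G(T^*_GM_Z)\to0\\
@V{\ind}VV @V{\ind}VV @V{\ind}VV\\
0\to\Ft(\tilde Z)@>{\iota_a}>>\Ft(X)@>{\nabla_a}>>\Ft(Z),
\end{CD}
$$
where $j$ is the inclusion of $M_X\setminus M_Z$ in $M_X$. The vertical maps are defined by Corollary \ref{range}, and the outer two are bijective. The bottom row is exact by Lemma \ref{remove}. The left square commutes by Lemma \ref{open} and (I1), and the right square by Lemma \ref{closed}.

If $\ind(\sigma)=0$, then $\rho\sigma$ has index zero and hence vanishes. So $\sigma=j_*k(\beta)$ with $\iota_a\ind(\beta)=0$. This gives $\beta=0$ and $\sigma=0$.

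If $f\in\Ft(X)$, then $\nabla_af$ is the index of a class on $M_Z$, and this class has the form $\rho\sigma$. The function $f-\ind(\sigma)$ lies in $\Ft(X)$ and is killed by $\nabla_a$. It therefore equals $\iota_a\ind(\beta)$ for some $\beta$, and $f=\ind(\sigma+j_*k(\beta))$.
\end{proof}

\begin{remark}
Any real representation of $G$ has the form $M_X\oplus W$ with the identity component acting trivially on $W$. So \eqref{bott} extends the theorem to real representations.
\end{remark}

\section{Generators of $\Ft(X)$}\label{gen}

Let $\mathcal F(X)\subset\Ft(X)$ be the set of $f$ such that the support of $\nabla_{X\setminus\ur}f$ lies over $\ur$ itself, for every rational $\ur$. In \cite{DPV2}, $\Ft(X)$ is introduced as the $R(G)$-module generated by $\mathcal F(X)$, and the description we have used is derived from this. For completeness we prove that the two agree.

Call $u\in V^*$ \emph{regular} for $X$ if $u(a)\neq0$ for every $a\in X$ of infinite order. Let $\delta_\gamma$ be the indicator function of $\gamma$. For such $u$ and $a$, put
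$$\mathcal P^u_a=\sum_{n\ge0}\delta_{na}\ \text{ if }u(a)>0,\qquad \mathcal P^u_a=-\sum_{n<0}\delta_{na}\ \text{ if }u(a)<0 .$$
Then $\nabla_a\mathcal P^u_a=\delta_0$. Let $\mathcal P^u_X$ be the convolution of the $\mathcal P_a^u$ over the elements of $X$ of infinite order, the empty convolution being $\delta_0$. It is well defined because $u$ tends to $+\infty$ along the support of each factor. These are the polarized partition functions of \cite{DPV1}. They lie in $\mathcal F(X)$, since $\nabla_{X\setminus\ur}\mathcal P^u_X=\mathcal P^u_{X\cap\ur}$.

\begin{proposition}\label{generators}
The functions $\mathcal P^u_X$, for $u$ regular, generate the $R(G)$-module $\Ft(X)$. In particular $\mathcal F(X)$ generates $\Ft(X)$.
\end{proposition}

\begin{proof}
Let $P\subset\Ft(X)$ be the module they generate. If all elements of $X$ have finite order, then $P=\ZZ[\Gamma]=\Ft(X)$. Otherwise write $X=[Z,a]$ with $a$ of infinite order, and use induction on the length.

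We have $\nabla_a\mathcal P^u_X=\mathcal P^u_Z$. A vector regular for $Z$ can be perturbed to one regular for $X$ without changing $\mathcal P^u_Z$. Hence $\nabla_aP=\Ft(Z)$. By Lemma \ref{remove} and the surjectivity of $R(G)\to R(H)$, it remains to show that $\iota_a\mathcal P^u_{\tilde Z}\in P$ whenever $u(a)=0$ and $u$ is regular for $\tilde Z$.

Let $C$ consist of the elements of $Z$ on which $u\ne0$, and $B$ of the remaining elements of $Z$ of infinite order. Choose $u'$ regular for $X$ with $u'(a)>0$. For small $\epsilon>0$, the vectors $u_\pm=u\pm\epsilon u'$ are regular for $X$ and have the same signs as $u$ on $C$. Therefore
$$\nabla_B\big(\mathcal P^{u_+}_X-\mathcal P^{u_-}_X\big)=\big(\mathcal P^{u_+}_a-\mathcal P^{u_-}_a\big)*\mathcal P^u_C=\Big(\sum_{n\in\ZZ}\delta_{na}\Big)*\mathcal P^u_C=\iota_a\mathcal P^u_{\tilde Z}.\qedhere$$
\end{proof}

\begin{remark}
Suppose that $X$ has no element of finite order. By \cite[Theorem 8.1]{At}, the pushed $\bar\partial$ symbol attached to $u$ has index $\mathcal P^u_X$, up to a unit of $R(G)$. As in \cite{DPV2}, it follows that these symbols generate $K^0_G(T^*_GM_X)$, a result of Atiyah and Singer.
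\end{remark}

\section{Back to Dahmen--Micchelli spaces}\label{back}

For $d\in\ZZ$, let $M_{X,\ge d}$ be the open set of points whose orbit has dimension at least $d$, and put
$$\Ft_d(X)=\{f\in\Ft(X)\mid\nabla_{X\setminus A}f=0\text{ for all }A\subset X\text{ with }\dim\langle A\rangle<d\}.$$
For $d=\dim G$ these are $M^f_X$ and $DM(X)$. Indeed, $DM(X)$ is defined by the equations $\nabla_{X\setminus A}f=0$ for the sublists $A$ not spanning $V$, and the condition in Lemma \ref{sublists} is empty when $A$ spans $V$.

\begin{theorem}[\cite{DPV2}]\label{filtered}
For every $d$, the map $\ind$ is an isomorphism from $K^0_G(T^*_GM_{X,\ge d})$ onto $\Ft_d(X)$, and $K^1_G(T^*_GM_{X,\ge d})=0$.
\end{theorem}

\begin{proof}
The orbit of $v$ has dimension $\dim\langle A\rangle$, where $A$ lists the weights at which $v$ has a nonzero coordinate. For $X=[Z,a]$ we have $M_{X,\ge d}\cap M_Z=M_{Z,\ge d}$. If $a$ has infinite order, then $\dim\langle[A,a]\rangle=\dim\langle\tilde A\rangle+1$ for $A\subset Z$, so
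$$M_{X,\ge d}\setminus M_Z\cong G\times_H(M_{\tilde Z,\ge d-1}\times\RR).$$
The maps $\rho$ and $k$ are defined on these open sets as before, and they commute with extension by zero. By (I1), Lemmas \ref{closed} and \ref{open} hold for them.

In particular, for a class $\sigma$ on $M_{X,\ge d}$, the function $\nabla_{X\setminus A}\ind(\sigma)$ is the index of a class on $M_{A,\ge d}$. This set is empty if $\dim\langle A\rangle<d$. Together with Corollary \ref{range}, this shows that $\ind(\sigma)\in\Ft_d(X)$.

For $a$ of infinite order, sorting the sublists as in Lemma \ref{remove} gives the exact sequence
\begin{equation}\label{filt}
0\longrightarrow\Ft_{d-1}(\tilde Z)\xrightarrow{\ \iota_a\ }\Ft_d(X)\xrightarrow{\ \nabla_a\ }\Ft_d(Z).
\end{equation}
The induction of \S\ref{proof} now applies, for all $G$ and $d$ at once, with \eqref{filt} as the bottom row. In the initial case all weights have finite order. For $d\le0$ the statement is then Theorem \ref{main}. For $d>0$ the set $M_{X,\ge d}$ is empty, and $\Ft_d(X)=0$, as one sees by taking $A=X$.
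\end{proof}

Since $\rho$ is surjective in the diagram just used, so is the last map of \eqref{filt}. The case $d=\dim G$ is the combinatorial theorem on which the proof in \cite{DPV2} was based.

\begin{corollary}
If $X=[Z,a]$ and $a$ has infinite order, then the sequence
$$0\to DM(\tilde Z)\xrightarrow{\ \iota_a\ }DM(X)\xrightarrow{\ \nabla_a\ }DM(Z)\to0$$
is exact.\qed
\end{corollary}

\begin{thebibliography}{DPV2}

\bibitem[At]{At} M.~F. Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes in Mathematics 401, Springer, 1974.

\bibitem[DM]{DM} W. Dahmen and C.~A. Micchelli, \emph{The number of solutions to linear Diophantine equations and multivariate splines}, Trans. Amer. Math. Soc. \textbf{308} (1988), 509--532.

\bibitem[DPV1]{DPV1} C. De Concini, C. Procesi and M. Vergne, \emph{Vector partition functions and generalized Dahmen--Micchelli spaces}, Transform. Groups \textbf{15} (2010); arXiv:0805.2907.

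\bibitem[DPV2]{DPV2} C. De Concini, C. Procesi and M. Vergne, \emph{Vector partition functions and index of transversally elliptic operators}, Transform. Groups \textbf{15} (2010); arXiv:0808.2545.

\bibitem[Par]{Par} P.-E. Paradan, \emph{On the structure of $K_G(T_GM)$}, arXiv:1209.3852.

\bibitem[Se]{Se} G. Segal, \emph{Equivariant $K$-theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{34} (1968), 129--151.

\end{thebibliography}

\end{document}
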